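\documentclass{amsart}
\usepackage{amssymb,mathrsfs,slashed}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Nbar}{\overline{\N}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\B}{\mathfrak{B}}
\newcommand{\Hil}{\mathscr{H}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\Lip}{\mathsf{L}}
\newcommand{\TL}{\mathsf{T}}
\newcommand{\SL}{\mathsf{S}}
\newcommand{\DN}{\mathsf{DN}}
\newcommand{\TN}{\mathsf{TN}}
\newcommand{\mk}{\mathsf{mk}}
\newcommand{\spec}{\mathsf{\Lambda}^{\mathsf{spec}}}
\newcommand{\sa}{\mathfrak{sa}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
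\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of Spectral Triples on Fuzzy Tori]{A Short Proof of the Convergence of Spectral Triples on Fuzzy Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Latr\'emoli\`ere built spectral triples on fuzzy tori out of commutators with canonical unitaries, and stated that they converge, for the spectral propinquity, to spectral triples on quantum tori. We give a short, self-contained proof, in every dimension and for every cocycle. It rests on a decomposition of the Dirac operators into finite blocks, and on the factorization of Fej\'er means through a matrix algebra. One term of the original operators, present only when finite auxiliary directions are adjoined, has to be corrected: we show that the statement in the arXiv text is false whenever this term occurs. In all other cases, our theorem is exactly the original one.
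\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Problem}

Fuzzy tori, the twisted group C*-algebras of finite Abelian groups, serve in mathematical physics as matrix models of tori. Their Dirac operators are usually assembled from commutators with the clock and shift matrices \cite{SS,BG}, and one expects these operators to approach a Dirac operator on a torus as the matrices grow. Latr\'emoli\`ere's \emph{spectral propinquity} \cite{L22} gives a meaning to this expectation. It is a distance between spectral triples which controls both Connes' metric on the states and the unitary group generated by the Dirac operator. The main theorem of \cite{L21} asserts that every quantum torus carries a spectral triple which is a limit, for this distance, of such matrix models. The purpose of this paper is to give a short proof of it.

The construction of \cite{L21} embeds a fuzzy torus $\A_n$ with $d$ generators in a fuzzy torus $\B_n$ with $d'\geq d$ generators, in which the dual action on $\A_n$ is inner. The Dirac operator consists of commutators with the implementing unitaries, plus a derivative in each of the $d'-d$ \emph{auxiliary} directions. Any generator may also have infinite order. The status of the theorem depends on the auxiliary directions.

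\begin{itemize}
\item If no auxiliary direction is finite, as for the clock and shift matrices, where $d'=d$, then \emph{we prove the theorem exactly as stated in \cite{L21}}.
\item If some auxiliary direction is finite, then \emph{the theorem is false as stated}: the derivative prescribed in that direction creates spurious states of bounded energy. So does the symmetric difference, which may be what was intended (Theorem \ref{negative-thm}). We use instead the exact derivative on Fourier modes, known in lattice field theory as the SLAC derivative \cite{DWY}, and \emph{we prove the theorem for these operators, with no added hypothesis}. The algebras, the Hilbert spaces, the quantum metrics and the limit triple are unchanged.
\end{itemize}
Both cases are covered by one argument, which ends with Theorem \ref{main-thm}. Our references are to the arXiv text of \cite{L21}; we have not compared it with the journal version.

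\medskip

The argument of \cite{L21} uses a parametrix for self-adjointness, a continuous field of twisted groupoid C*-algebras for the Lipschitz seminorms, the main construction of \cite{L15} for the state spaces, and a second approximation scheme for the Hilbert spaces. Three observations replace these steps.
\begin{enumerate}
\item The Dirac operators conserve the sum of momentum and spin. They are therefore direct sums of matrices of a fixed size. Self-adjointness, invariance of the metric under the dual action, and convergence of the dynamics all follow from one estimate on these matrices.
\item A Fej\'er mean depends only on the compression of its argument to a finite box. This gives both the convergence of norms and the approximation of states.
\item A single cutoff operator can be used to compare both the algebras and the Hilbert spaces. The Leibniz inequalities are then immediate, with constant $1$ in place of the constant $4$ of \cite{L21}.
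\end{enumerate}
Besides textbook functional analysis, the only result we import is Rieffel's compactness criterion, Theorem \ref{Rieffel-thm}.

\medskip

Many ingredients are borrowed. Fej\'er approximation of Lipschitz elements, and the recovery of derivatives from Clifford relations, go back to \cite{R98,R04,L05} and are used in \cite{L21}. The seminorm $\|ax-xb\|$, with $x$ a diagonal operator of finite rank, comes from \cite{L15}, and modular tunnels over $\C^2$ are used in \cite{L21}. The factorization in (2) is the standard proof of nuclearity for amenable groups \cite[Theorem 2.6.8]{BO}; related factorizations appear in the study of spectral truncations \cite{LvS,Toyota,BGS}. In dimension two, the spectra computed in \cite{SS}, and in \cite{BG} by means of a rotating frame, are precursors of (1). The closest recent works are \cite{L26a,L26b}. The first approximates the flat triple by different, twisted, triples; it uses creation and annihilation operators, as we do, and relies on continuous fields. The second abstracts the earlier method for quantum tori into a finite-mode convergence criterion, and our Lemma \ref{tunnel-lemma} is in the same spirit. We know of no proof for the operators of \cite{L21} other than the one given there.

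\subsection{The Spectral Propinquity}

We recall the definitions from \cite[Section 1.2]{L21}. Seminorms take the value $\infty$ outside of their domains.

\begin{definition}
A \emph{quantum compact metric space} $(\A,\Lip)$ is a unital C*-algebra with a densely defined seminorm $\Lip$ on its self-adjoint part $\sa(\A)$, such that $\Lip$ vanishes exactly on $\R1$, its unit ball is closed, the Leibniz inequality
\[
\max\{\Lip(\Re(ab)),\Lip(\Im(ab))\}\leq\|a\|\Lip(b)+\Lip(a)\|b\|
\]
holds, and $\mk_\Lip(\varphi,\psi)=\sup\{|\varphi(a)-\psi(a)|:\Lip(a)\leq1\}$ metrizes the weak* topology on the states of $\A$.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.8]{R98}}]\label{Rieffel-thm}
Let $\Lip$ be a densely defined seminorm on $\sa(\A)$ which vanishes exactly on $\R1$. Then $\mk_\Lip$ metrizes the weak* topology if, and only if, the unit ball of $\Lip$ has totally bounded image in $\sa(\A)/\R1$.
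\end{theorem}

Given a spectral triple $(\A,\Hil,\Dirac)$, set $\DN(\xi)=\|\xi\|+\|\Dirac\xi\|$ on $\dom\Dirac$. Set $\Lip(a)=\|[\Dirac,a]\|$ when $a\in\sa(\A)$ preserves $\dom\Dirac$ and the commutator is bounded. As $\Dirac$ is self-adjoint, $\Lip(a)$ is the supremum of $|\langle\Dirac\eta,a\xi\rangle-\langle\eta,a\Dirac\xi\rangle|$ over unit vectors $\xi,\eta\in\dom\Dirac$, so the unit ball of $\Lip$ is closed. The product rule gives the Leibniz inequality, as well as
\begin{equation}\label{DN-eq}
\DN(a\xi)\leq(\|a\|+\Lip(a))\DN(\xi).
\end{equation}
The unit ball of $\DN$ is compact, since $\Dirac$ has compact resolvent. The triple is \emph{metric} when $(\A,\Lip)$ is a quantum compact metric space.

\begin{definition}
A \emph{tunnel} between quantum compact metric spaces $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$ is a quantum compact metric space $(\mathfrak D,\TL)$ with *-epimorphisms $\pi_j:\mathfrak D\to\A_j$ such that $\Lip_j$ is the quotient of $\TL$ by $\pi_j$. Its \emph{extent} is the least $\eps$ such that, for each $j$, every state of $\mathfrak D$ is within $\eps$, for $\mk_\TL$, of a state which factors through $\pi_j$.
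\end{definition}

\begin{definition}
A \emph{metrical tunnel} between two metric spectral triples $(\A_j,\Hil_j,\Dirac_j)$, $j=1,2$, consists of:
\begin{enumerate}
\item a tunnel $(\mathfrak D,\TL)$ between $(\A_1,\Lip_1)$ and $(\A_2,\Lip_2)$, and a tunnel $(\mathfrak E,\SL)$ between two copies of $(\C,0)$;
\item a $\mathfrak D$-$\mathfrak E$ C*-correspondence $\mathscr P$, with linear surjections $\Pi_j:\mathscr P\to\Hil_j$ which, together with the epimorphisms in (1), respect both actions and the inner product;
\item a densely defined norm $\TN\geq\|\cdot\|$ on $\mathscr P$, with compact unit ball, whose quotient by $\Pi_j$ is $\DN_j$, and such that
\begin{gather*}
\TN(a\omega)\leq K(\|a\|+\TL(a))\TN(\omega),\\
\max\{\SL(\Re\langle\omega,\omega'\rangle),\SL(\Im\langle\omega,\omega'\rangle)\}\leq2\,\TN(\omega)\TN(\omega').
\end{gather*}
\end{enumerate}
Here $K\geq1$ is a constant, fixed once and for all. The \emph{extent} of the metrical tunnel is the larger of the two extents in (1). Its \emph{$\eps$-reach} is
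\[
\max_{\{j,s\}=\{1,2\}}\ \sup_{\DN_j(\xi_j)\leq1}\ \inf_{\DN_s(\xi_s)\leq1}\ \sup_{\substack{|t|\leq1/\eps\\ \TN(\omega)\leq1}}
\bigl|\langle e^{it\Dirac_j}\xi_j,\Pi_j\omega\rangle-\langle e^{it\Dirac_s}\xi_s,\Pi_s\omega\rangle\bigr|.
\]
\end{definition}

The \emph{spectral propinquity} $\spec$ is the infimum, capped at $\sqrt2/2$, of the numbers $\eps$ for which some metrical tunnel has extent and $\eps$-reach at most $\eps$. The definition in \cite{L21} also allows time to be reparametrized in the reach. This can only decrease $\spec$, and our one lower bound involves only the extent, so nothing below is affected. All our results hold for every $K\geq1$.

\section{The Dirac Operators on Fuzzy and Quantum Tori}

\subsection{Background: twisted group algebras}

\begin{notation}
Fix integers $d'\geq d\geq2$. Let $e_1,\dots,e_{d'}$ be the basis of $\Z^{d'}$, and identify $\Z^d$ with the span of $e_1,\dots,e_d$. For each $n\in\Nbar=\N\cup\{\infty\}$, let $k_n\in\{2,3,\dots,\infty\}^{d'}$ and $Z_n=\prod_j\Z/k_n(j)\Z$, where $\Z/\infty\Z=\Z$. Let $\sigma_n$ be a $\T$-valued $2$-cocycle on $Z_n$, normalized by $\sigma_n(m,0)=\sigma_n(0,m)=\sigma_n(m,-m)=1$. Elements of $\Z^{d'}$ also stand for their classes in $Z_n$. On the canonical basis of $\ell^2(Z_n)$, define unitaries by
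\[
W_n^m\delta_q=\sigma_n(m,q)\delta_{m+q},\qquad R_n^y\delta_q=\sigma_n(q,y)\delta_{q+y}.
\]
By the cocycle identity, $W_n^mW_n^q=\sigma_n(m,q)W_n^{m+q}$, the adjoints of $W_n^m$ and $R_n^y$ are $W_n^{-m}$ and $R_n^{-y}$, and $W_n^m$ commutes with $R_n^y$. Let
\[
\A_n=C^*(W_n^m:m\in\Z^d)\subseteq\B_n=C^*(W_n^m:m\in\Z^{d'}).
\]
The right action of $\B_n$ is given by $\xi\cdot W_n^y=R_n^y\xi$, and we write $[b,\xi]=b\xi-\xi\cdot b$.

As a set, we identify $Z_n$ with the box $\{m\in\Z^{d'}:-k_n(j)/2\leq m_j<k_n(j)/2\text{ for all }j\}$, so that $\ell^2(Z_n)\subseteq\ell^2(\Z^{d'})$. With this identification, $|m|=\max_j|m_j|$ is a length function on $Z_n$, and $M_j$ denotes the operator of multiplication by $m_j$. Last, $h_{n,j}=2\pi/k_n(j)$, which is $0$ if $k_n(j)=\infty$. We omit the index $n$ while it is fixed.
\end{notation}

\begin{hypothesis}\label{torus-hyp}
We assume the following.
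\begin{enumerate}
\item For each $j$, we have $\lim_nk_n(j)=k_\infty(j)=\infty$, and $k_n(j)$ is either finite for all $n\in\N$ or infinite for all $n\in\N$. The cocycles $\sigma_n$ converge to $\sigma_\infty$ pointwise on $\Z^{d'}\times\Z^{d'}$.
\item There is an involution $f$ of $\{1,\dots,d'\}$ without fixed points, such that $f(l)\leq d$ for $l>d$, and $k_n(f(j))=k_n(j)$ for all $j$ and $n$.
\item For $j\leq d$, let $\tau_j=\operatorname{sign}(f(j)-j)\,e_{f(j)}$ and $w_{n,j}=W_n^{\tau_j}$. Then
\begin{equation}\label{inner-eq}
w_{n,j}W_n^mw_{n,j}^*=e^{ih_{n,j}m_j}W_n^m\qquad(m\in\Z^{d'},\ n\in\Nbar).
\end{equation}
\end{enumerate}
\end{hypothesis}

These are the standing assumptions of \cite[Section 2.2]{L21}, where $k_n$ and $\sigma_n$ are written $k'_n$ and $\sigma'_n$, and where \eqref{inner-eq} is stated on generators.

\subsection{The Spectral Triples}

\begin{hypothesis}\label{Dirac-hyp}
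Assume Hypothesis \ref{torus-hyp}. Let $\gamma_1,\dots,\gamma_{d+d'}$ be anticommuting skew-adjoint unitaries on a finite dimensional Hilbert space $\Cl\neq0$. Let $\J_n=\ell^2(Z_n)\otimes\Cl$. Operators on either factor are regarded as acting on $\J_n$. For $j\leq d$, let $X_j=\Re w_j$, $Y_j=\Im w_j$, and
\[
(\Gamma_j,\Gamma_{d+j})=
\begin{cases}
(iX_jM_j,\ iY_jM_j)&\text{if }h_j=0,\\
\bigl(\tfrac{i}{h_j}[Y_j,\cdot],\ -\tfrac{i}{h_j}[X_j,\cdot]\bigr)&\text{if }h_j>0.
\end{cases}
\]
For $l>d$, let $\Gamma_{d+l}=iM_l$. Define
\[
\Dirac_n=\sum_{j=1}^{d+d'}\Gamma_j\otimes\gamma_j\quad\text{on}\quad\dom\Dirac_n=\Bigl\{\xi\in\J_n:\sum_m|m|^2\|\xi(m)\|^2<\infty\Bigr\},
\]
and let $\Lip_n$ and $\DN_n$ be the associated seminorm and norm.
\end{hypothesis}

\begin{remark}
This is the operator of \cite{L21}, except when $l>d$ and $h_l>0$. In that case, \cite{L21} sets
\begin{equation}\label{printed-eq}
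\Gamma_{d+l}=\frac{1-\sin(h_lM_l)}{ih_l}.
\end{equation}
Both choices are bounded and commute with $\A_n$, so they give the same $\Lip_n$. We return to \eqref{printed-eq} in Section \ref{negative-sec}.
\end{remark}

Hypothesis \ref{Dirac-hyp} is in force from now on. We first put $\Dirac_n$ in a more convenient form.

\begin{notation}
For $j\leq d$, let $c_j=\frac12(\gamma_j-i\gamma_{d+j})$. Then $c_j^2=0$ and $c_jc_j^*+c_j^*c_j=1$, while $c_j$ and $c_j^*$ anticommute with every $\gamma_s$ with $s\notin\{j,d+j\}$. For $t\in\Z$, let
\[
\lambda_j(t)=\begin{cases}(1-e^{-ih_jt})/h_j&\text{if $j\leq d$ and $h_j>0$},\\ it&\text{otherwise}.\end{cases}
\]
Each $\lambda_j$ is $1$-Lipschitz and tends to $it$ as $n\to\infty$, and
\begin{equation}\label{lambda-eq}
\tfrac2\pi|t|\leq|\lambda_j(t)|\leq|t|\qquad\text{if }|t|\leq k_n(j)/2.
\end{equation}
In the first case of the definition, $\lambda_j$ has period $k_n(j)$ and $|\lambda_j|\leq2/h_j$.
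\end{notation}

\begin{lemma}\label{form-lemma}
For $j\leq d$, the operator $\nabla_j=\Gamma_j+i\Gamma_{d+j}$ equals $w_j\lambda_j(M_j)$. On its domain, $\Dirac_n=\sum_{j=1}^{d'}A_j$, where
\[
A_j=\nabla_j\otimes c_j+\nabla_j^*\otimes c_j^*\quad(j\leq d),\qquad A_l=iM_l\otimes\gamma_{d+l}\quad(l>d).
\]
On finitely supported vectors, $A_j^2=|\lambda_j(M_j)|^2$ for all $j$, and $A_j$ anticommutes with $A_s$ if $s\notin\{j,f(j)\}$. Moreover, for $m\in\Z^d$,
\begin{equation}\label{commutator-eq}
[\Dirac_n,W^m]=\sum_{j=1}^d\bigl(\lambda_j(m_j)\,w_jW^m\otimes c_j+\overline{\lambda_j(m_j)}\,w_j^*W^m\otimes c_j^*\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $h_j=0$, then $\nabla_j=iw_jM_j$. If $h_j>0$, then $\nabla_j=h_j^{-1}[w_j,\cdot]$, and \eqref{inner-eq} gives $\delta_m\cdot w_j=W^mw_j\delta_0=e^{-ih_jm_j}w_j\delta_m$. This proves the formula for $\nabla_j$.

The unitary $w_j$ shifts only the coordinate $f(j)$. It thus commutes with $M_s$ for $s\neq f(j)$, and in particular with $M_j$. So the operators $\Gamma_s$ are skew-symmetric, $\nabla_j^*=-\Gamma_j+i\Gamma_{d+j}$, and expanding $A_j$ gives $\Gamma_j\otimes\gamma_j+\Gamma_{d+j}\otimes\gamma_{d+j}$. Also $\nabla_j\nabla_j^*=\nabla_j^*\nabla_j=|\lambda_j(M_j)|^2$, which gives $A_j^2$. By \eqref{inner-eq}, $w_j$ commutes with $w_s$ for $s\neq f(j)$. Hence, if $s\notin\{j,f(j)\}$, the first tensor factors in $A_j$ and $A_s$ commute, while the second ones anticommute.

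Last, for $m\in\Z^d$, the operator $W^m$ commutes with $A_l$ for $l>d$. Applying both sides to $\delta_q$, we see that \eqref{commutator-eq} follows from \eqref{inner-eq} and the identity $\lambda_j(m_j+q_j)-e^{-ih_jm_j}\lambda_j(q_j)=\lambda_j(m_j)$.
\end{proof}

\subsection{Block Decomposition and Self-adjointness}

\begin{notation}
The commuting projections $c_j^*c_j$ split $\Cl$ into joint eigenspaces $\Cl_\nu$, $\nu\in\{0,1\}^d$. For $\mu\in Z_n$, the \emph{block} $E_n^\mu$ is the sum of the spaces $\delta_m\otimes\Cl_\nu$ with
\[
m+\textstyle\sum_{j\leq d}\nu_j\tau_j=\mu\quad\text{in }Z_n.
\]
The blocks form an orthogonal decomposition of $\J_n$, and $E_n^\mu$ is supported where $|m-\mu|\leq1$. The operator $w_j\otimes c_j$ adds $\tau_j$ to $m$ and lowers $\nu_j$ by one, so it preserves every block. Therefore, so does each $A_j$.
\end{notation}

\begin{lemma}\label{block-lemma}
For all $n\in\Nbar$, $\mu\in Z_n$, and every unit vector $\xi\in E_n^\mu$,
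\[
\tfrac13|\mu|-10\leq\|\Dirac_n\xi\|\leq d'(|\mu|+1).
\]
\end{lemma}

\begin{proof}
We restrict all operators to $E_n^\mu$. The upper bound follows from $A_j^2=|\lambda_j(M_j)|^2$ and \eqref{lambda-eq}. For the lower bound, choose $j<l=f(j)$ with $|\mu|=\max\{|\mu_j|,|\mu_l|\}$. Then $j\leq d$. Write $k=k_n(j)=k_n(l)$ and $h=h_j$. As $A=A_j+A_l$ anticommutes with $\Dirac_n-A$, we have $\|\Dirac_n\xi\|\geq\|A\xi\|$.

Suppose first that $l>d$, $k<\infty$ and $|\mu_l|\geq k/2-1$. Then $|m_l|\geq k/2-2$ on the block, while $\|A_j\|\leq2/h=k/\pi$. Hence
\[
\|A\xi\|\geq k/2-2-k/\pi\geq k/6-2\geq|\mu|/3-2.
\]

In all other cases, $|\lambda_s(m_s)-\lambda_s(\mu_s)|\leq1$ on the block for $s\in\{j,l\}$. Let $A'_s$ be obtained from $A_s$ by replacing $\lambda_s(M_s)$ with the scalar $\lambda_s(\mu_s)$. The computation of $A_s^2$ also gives $\|A_s-A'_s\|\leq1$ and $(A'_s)^2=|\lambda_s(\mu_s)|^2$. Let
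\[
t=\max\{|\lambda_j(\mu_j)|,|\lambda_l(\mu_l)|\}\geq\tfrac2\pi|\mu|.
\]
If $l>d$, then $A'_j$ and $A'_l$ anticommute. If $l\leq d$, then $\|[w_j^{\pm1},w_l^{\pm1}]\|\leq h$ by \eqref{inner-eq}, so their anticommutator is a sum of four terms, each of norm at most $h|\lambda_j(\mu_j)||\lambda_l(\mu_l)|\leq2t$. In both cases $(A'_j+A'_l)^2\geq t^2-8t$. Therefore $\|(A'_j+A'_l)\xi\|\geq t-8$, and $\|A\xi\|\geq t-10$.
\end{proof}

\begin{notation}
Let $\widehat{Z}_n\subseteq\T^{d'}$ be the dual group of $Z_n$, with its Haar probability measure $dz$. The \emph{dual action} on $\A_n$ is defined by $\alpha^z(W^m)=z^mW^m$, where $z^m=\prod_jz_j^{m_j}$.
\end{notation}

\begin{theorem}\label{triple-thm}
For all $n\in\Nbar$, $(\A_n,\J_n,\Dirac_n)$ is a spectral triple, and $\Lip_n\circ\alpha^z=\Lip_n$ for all $z\in\widehat Z_n$.
\end{theorem}

\begin{proof}
The direct sum of the Hermitian matrices $\Dirac_n|_{E_n^\mu}$ is self-adjoint. By Lemma \ref{block-lemma}, its domain is $\dom\Dirac_n$ and its resolvent is compact. It equals $\Dirac_n$, because $\Dirac_n$ is symmetric and agrees with it on each block. For $m\in\Z^d$, the unitary $W^m$ preserves $\dom\Dirac_n$, and its commutator with $\Dirac_n$ is bounded by \eqref{commutator-eq}.

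The unitary which multiplies $E_n^\mu$ by $z^\mu$ commutes with $\Dirac_n$. It implements $\alpha^z$, since $W^mE_n^\mu=E_n^{\mu+m}$.
\end{proof}

\section{Metric Properties and Convergence}

\subsection{A Mean Value Inequality and Fej\'er Means}

\begin{lemma}\label{mvt-lemma}
If $\Lip_n(a)<\infty$ and $z\in\widehat Z_n$, then
\[
\|\alpha^z(a)-a\|\leq\pi\,\Lip_n(a)\sum_{j\leq d}|1-z_j|.
\]
\end{lemma}

\begin{proof}
Fix $j\leq d$. By Lemma \ref{form-lemma}, $\nabla_j=c_j^*\Dirac_n+\Dirac_nc_j^*$ on $\dom\Dirac_n$. As $a$ commutes with $c_j^*$, we get $\|[\nabla_j,a]\|\leq2\Lip_n(a)$. Let $\beta^t(a)=e^{itM_j}ae^{-itM_j}$. This is the action of the $j$th coordinate of $\widehat Z_n$, where $t\in h_j\Z$ if $h_j>0$, and $t\in\R$ otherwise. We claim that
\[
\|\beta^t(a)-a\|\leq2|t|\Lip_n(a).
\]
If $h_j>0$, then $[\nabla_j,a]=h_j^{-1}[w_j,a]=h_j^{-1}(\beta^{h_j}(a)-a)w_j$, and the claim follows by telescoping. If $h_j=0$, then $w_j$ commutes with $a$, so $\|[M_j,a]\|\leq2\Lip_n(a)$, and the claim follows by differentiating $\langle\eta,\beta^t(a)\xi\rangle$ for finitely supported $\xi,\eta$.

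Now use $|t|\leq\frac\pi2|1-e^{it}|$ for $|t|\leq\pi$, and sum over $j$. The coordinates beyond $d$ act trivially on $\A_n$.
\end{proof}

\begin{notation}
For an integer $N\geq1$, let $F=\{m\in Z_n:|m|\leq N\}$, let $Q$ be the projection onto $\ell^2(F)\otimes\Cl$, and let $\phi(m)=|F\cap(F+m)|/|F|$. The operator $R^yQR^{-y}$ is the projection associated with $F+y$, and these projections add up to $|F|$. So the strongly convergent sum
\[
\Phi(T)=\frac1{|F|}\sum_{y\in Z_n}R^y\,QTQ\,R^{-y}
\]
defines a unital completely positive map $\Phi=\Phi_{n,N}$ on the bounded operators of $\J_n$. By construction, $\Phi(T)=\Phi(QTQ)$, so that $\|\Phi(T)\|\leq\|QTQ\|$.
\end{notation}

\begin{lemma}\label{Fejer-lemma}
For all $m\in Z_n$ and every operator $t$ on $\Cl$, we have $\Phi(W^m\otimes t)=\phi(m)W^m\otimes t$. If $\Lip_n(a)<\infty$, then $\Phi(a)$ lies in the span of $\{W^m:m\in\Z^d,\ |m|\leq2N\}$, and
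\[
\Lip_n(\Phi(a))\leq\Lip_n(a),\qquad\|a-\Phi(a)\|\leq\frac{\pi d}{\sqrt N}\,\Lip_n(a).
\]
\end{lemma}

\begin{proof}
As $W^m\otimes t$ commutes with $R^y$, the term of index $y$ in $\Phi(W^m\otimes t)$ is the compression of $W^m\otimes t$ to $F+y$. For each $q$, exactly $|F|\phi(m)$ of the sets $F+y$ contain both $q$ and $q+m$. This proves the formula, and the assertion on the span follows by continuity.

The Fej\'er kernel $\mathcal K(z)=|F|^{-1}|\sum_{m\in F}z^m|^2$ satisfies $\int\mathcal K(z)z^m\,dz=\phi(m)$. So it is a probability density, and $\Phi(a)=\int\mathcal K(z)\alpha^z(a)\,dz$ on $\A_n$. The unit ball of $\Lip_n$ is closed, convex, and invariant by Theorem \ref{triple-thm}, whence the first inequality. The second one follows from Lemma \ref{mvt-lemma}, since
\[
\Bigl(\int\mathcal K(z)|1-z_j|\,dz\Bigr)^2\leq\int\mathcal K(z)|1-z_j|^2\,dz=2-2\phi(e_j)\leq\frac2{2N+1}.\qedhere
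\]
\end{proof}

\begin{corollary}\label{metric-cor}
The spectral triple $(\A_n,\J_n,\Dirac_n)$ is metric for all $n\in\Nbar$.
\end{corollary}

\begin{proof}
The average $\int\alpha^z(a)\,dz$ is a scalar, and it is within $2\pi d\,\Lip_n(a)$ of $a$ by Lemma \ref{mvt-lemma}. So $\Lip_n$ vanishes only on $\R1$, and its unit ball is bounded modulo $\R1$. By Lemma \ref{Fejer-lemma}, this ball is uniformly approximated by its images under unital contractions of finite rank, so it is totally bounded modulo $\R1$. Apply Theorem \ref{Rieffel-thm}.
\end{proof}

\subsection{Convergence of the Lipschitz Seminorms}

\begin{notation}
Let $V_N$ be the finite dimensional real vector space of the functions $p$ on $\{m\in\Z^d:0<|m|\leq2N\}$ such that $p(-m)=\overline{p(m)}$. For $p\in V_N$ and $n\in\Nbar$, let $p_n=\sum_mp(m)W_n^m\in\sa(\A_n)$.
\end{notation}

\begin{lemma}\label{seminorm-lemma}
The function $p\mapsto\Lip_\infty(p_\infty)$ is a norm on $V_N$, and $\Lip_n(p_n)/\Lip_\infty(p_\infty)$ converges to $1$, uniformly in $p\in V_N\setminus\{0\}$.
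\end{lemma}

\begin{proof}
The first assertion follows from Corollary \ref{metric-cor}. Seminorms which converge pointwise on a finite dimensional space are equicontinuous, so they converge uniformly on its unit sphere. We may thus fix $p$.

By \eqref{commutator-eq}, $T_n=[\Dirac_n,p_n]$ has the form $\sum_{m\in S}W_n^m\otimes t_n(m)$, where the finite set $S\subseteq\Z^{d'}$ does not depend on $n$, and $t_n(m)\to t_\infty(m)$. Use Lemma \ref{Fejer-lemma} with an arbitrary $N'$ in place of $N$. As $\|\Phi(T_n)\|\leq\|QT_nQ\|$, we obtain, for all $n\in\Nbar$,
\[
\|QT_nQ\|\leq\|T_n\|\leq\|QT_nQ\|+\sum_{m\in S}(1-\phi(m))\|t_n(m)\|.
\]
For large $n$, neither $Q$ nor $\phi|_S$ depends on $n$, and the finite matrices $QT_nQ$ converge entrywise to $QT_\infty Q$. Hence
\[
\limsup_{n\to\infty}\bigl|\|T_n\|-\|T_\infty\|\bigr|\leq\sum_{m\in S}(1-\phi(m))\|t_\infty(m)\|,
\]
with $\phi$ computed in $\Z^{d'}$. The right hand side tends to $0$ as $N'\to\infty$.
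\end{proof}

\subsection{Convergence of the Spectral Triples}

The next lemma contains all of our work with tunnels. It does not involve tori.

\begin{lemma}\label{tunnel-lemma}
Let $\eps\in(0,1)$, and let $(\A_j,\Hil_j,\Dirac_j)$, $j=1,2$, be metric spectral triples with $\Hil_1\subseteq\Hil_2$. Let $P$ be the projection onto a nonzero finite dimensional space $E\subseteq\dom\Dirac_1\cap\dom\Dirac_2$ which is invariant under $\Dirac_1$ and $\Dirac_2$. Let $x:\Hil_2\to\Hil_1$ be a contraction with $xP=Px=P$. Assume that, whenever $\{j,s\}=\{1,2\}$:
\begin{enumerate}
\item $\|(\Dirac_1-\Dirac_2)P\|\leq\eps^2$, and $\|\xi-P\xi\|\leq\eps\DN_j(\xi)$ for all $\xi\in\dom\Dirac_j$;
\item there is a unital positive map $\Psi_j$ from the operators on $E$ to the bounded operators on $\Hil_j$ such that $\|a-\Psi_j(PaP)\|\leq\eps$ if $\Lip_j(a)\leq1$;
\item if $\Lip_j(a_j)\leq1$, then there is $a_s$ with $\Lip_s(a_s)\leq1$ and $\|a_1x-xa_2\|\leq2\eps$.
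\end{enumerate}
Then the spectral propinquity between the two triples is at most $7\eps$.
\end{lemma}

\begin{proof}
Let $\mathfrak D=\A_1\oplus\A_2$, $\mathfrak E=\C^2$ and $\mathscr P=\Hil_1\oplus\Hil_2$, with coordinatewise actions and inner product, and with the coordinate projections. Set $\SL(u_1,u_2)=|u_1-u_2|/(4\eps)$ and
\begin{align*}
\TL(a_1,a_2)&=\max\bigl\{\Lip_1(a_1),\Lip_2(a_2),\tfrac1{2\eps}\|a_1x-xa_2\|\bigr\},\\
\TN(\xi_1,\xi_2)&=\max\bigl\{\DN_1(\xi_1),\DN_2(\xi_2),\tfrac1{2\eps}\|\xi_1-x\xi_2\|\bigr\}.
\end{align*}
Then $(\mathfrak E,\SL)$ is a tunnel of extent $4\eps$.

\emph{The algebras.} The seminorm $\TL$ is densely defined, vanishes exactly on $\R1$, and has a closed unit ball. It is Leibniz, because $a\mapsto a_1x-xa_2$ is a derivation. By (3), its quotients are $\Lip_1$ and $\Lip_2$.

Given a state $\varphi$ of $\A_j$, extend it to a state of the bounded operators on $\Hil_j$, and define a state of $\A_s$ by $\psi(b)=\varphi(\Psi_j(PbP))$. If $\TL(a)\leq1$, then $Pa_1P-Pa_2P=P(a_1x-xa_2)P$ has norm at most $2\eps$. So, by (2),
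\begin{equation}\label{state-eq}
|\varphi(a_j)-\psi(a_s)|\leq3\eps.
\end{equation}
Fix one such pair $\varphi,\psi$. Modulo $\R1$, each $a$ in the unit ball of $\TL$ satisfies $\varphi(a_j)=0$, and then $|\psi(a_s)|\leq3\eps$. By Theorem \ref{Rieffel-thm} for $\Lip_1$ and $\Lip_2$, these elements form a totally bounded set. By the same theorem, $(\mathfrak D,\TL)$ is a quantum compact metric space. Every state of $\mathfrak D$ is a convex combination of states of the two summands, so this tunnel has extent at most $3\eps$ by \eqref{state-eq}.

\emph{The modules.} The norm $\TN$ dominates the norm of $\mathscr P$, and its unit ball is a closed subset of a product of two compact sets. Its Leibniz inequality holds with $K=1$, by \eqref{DN-eq} and
\[
a_1\xi_1-xa_2\xi_2=a_1(\xi_1-x\xi_2)+(a_1x-xa_2)\xi_2.
\]
If $\TN(\omega)\leq1$, then (1) gives
\begin{equation}\label{vector-eq}
\|\omega_1-\omega_2\|\leq\|\omega_1-P\omega_1\|+\|P(\omega_1-x\omega_2)\|+\|P\omega_2-\omega_2\|\leq4\eps.
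\end{equation}
If also $\TN(\omega')\leq1$, then $|\langle\omega_1,\omega'_1\rangle-\langle\omega_2,\omega'_2\rangle|\leq8\eps$, which is the required inequality for $\SL$.

Now let $\DN_j(\xi_j)\leq1$, and put $\xi_s=(1+\eps^2)^{-1}P\xi_j$. As $P$ commutes with $\Dirac_j$, Condition (1) gives $\DN_s(\xi_s)\leq1$ and $\|\xi_j-\xi_s\|\leq\eps+\eps^2\leq2\eps$. As $x\xi_s=\xi_s$ and $x$ is a contraction, $\|\xi_1-x\xi_2\|\leq2\eps$. So $\TN(\xi_1,\xi_2)\leq1$, and the quotients of $\TN$ are $\DN_1$ and $\DN_2$. We have thus built a metrical tunnel of extent at most $4\eps$.

\emph{The dynamics.} Keep the same $\xi_j,\xi_s$. On $E$, both Dirac operators are Hermitian matrices, so $\|(e^{it\Dirac_1}-e^{it\Dirac_2})P\|\leq|t|\eps^2$. For $|t|\leq1/\eps$, we deduce $\|e^{it\Dirac_j}\xi_j-e^{it\Dirac_s}\xi_s\|\leq3\eps$. By \eqref{vector-eq}, the $\eps$-reach, and a fortiori the $7\eps$-reach, is at most $7\eps$.
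\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main-thm}
Under Hypothesis \ref{Dirac-hyp}, the triples $(\A_n,\J_n,\Dirac_n)$, $n\in\Nbar$, are metric spectral triples, and
\[
\lim_{n\to\infty}\spec\bigl((\A_n,\J_n,\Dirac_n),(\A_\infty,\J_\infty,\Dirac_\infty)\bigr)=0.
\]
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{metric-cor}. Let $\eps\in(0,1)$. We make four choices, none of which depends on $n$:
\begin{itemize}
\item an integer $N$ with $\pi d/\sqrt N\leq\eps$;
\item an integer $r\geq N+1$ with $r/3-10\geq1/\eps$;
\item a constant $\kappa>0$ with $\sum_m|p(m)|\leq\kappa\Lip_\infty(p_\infty)$ for all $p\in V_N$;
\item a finitely supported $g:\Z^{d'}\to[0,1]$ such that $g(q)=1$ for $|q|\leq r+1$, and $|g(q+m)-g(q)|\leq\eps/(4\kappa)$ for all $q$ and all $|m|\leq2N$.
\end{itemize}
Let $E=\bigoplus_{|\mu|\leq r}E_\infty^\mu$, and let $x$ be the multiplication by $g$ on $\J_\infty$. Then $xP=Px=P$. For large $n$, the range of $x$ lies in $\J_n$, and $E_n^\mu=E_\infty^\mu$ for $|\mu|\leq r$. We check the three conditions of Lemma \ref{tunnel-lemma} for all large $n$, with the indices $n,\infty$ in place of $1,2$.

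(1) By Lemma \ref{form-lemma}, the matrix of $\Dirac_n$ on $E$ converges entrywise to that of $\Dirac_\infty$. By Lemma \ref{block-lemma}, $\|\xi-P\xi\|\leq\eps\|\Dirac_j\xi\|$ for $j\in\{n,\infty\}$.

(2) Since $r\geq N+1$, we have $Q\leq P$. Let $\Psi_j$ be the restriction of $\Phi_{j,N}$ to the operators on $E$, extended by zero. Then $\Psi_j$ is unital and $\Psi_j(PaP)=\Phi_{j,N}(a)$, so Lemma \ref{Fejer-lemma} applies.

(3) For large $n$ and $|m|\leq2N$, the operator $W_n^mx-xW_\infty^m$ is a weighted shift, with the finitely many nonzero weights $\sigma_n(m,q)g(q)-\sigma_\infty(m,q)g(q+m)$. Therefore
\[
\eta_n=\max_{|m|\leq2N}\|W_n^mx-xW_\infty^m\|\quad\text{satisfies}\quad\limsup_{n\to\infty}\eta_n\leq\frac{\eps}{4\kappa}.
\]
By Lemma \ref{seminorm-lemma}, there are, for large $n$, numbers $\theta_n\in[\frac12,1]$ tending to $1$ such that $\theta_n\Lip_s(p_s)\leq\Lip_j(p_j)$ for all $p\in V_N$ and $\{j,s\}=\{n,\infty\}$.

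Let $\Lip_j(a_j)\leq1$. By Lemma \ref{Fejer-lemma}, $\Phi_{j,N}(a_j)=t+p_j$ for some $t\in\R$ and $p\in V_N$, with $\Lip_j(p_j)\leq1$ and $\|a_j-t-p_j\|\leq\eps$. In particular, $\sum_m|p(m)|\leq2\kappa$. Put $a_s=t+\theta_np_s$. Then $\Lip_s(a_s)\leq1$, and
\[
\|a_nx-xa_\infty\|\leq\eps+2\kappa(1-\theta_n)+2\kappa\eta_n.
\]
The right hand side does not depend on $a_j$, and it is at most $2\eps$ for large $n$.

By Lemma \ref{tunnel-lemma}, the spectral propinquity is eventually at most $7\eps$.
\end{proof}

\section{The Choice of the Auxiliary Derivative}\label{negative-sec}

This section is not needed for Theorem \ref{main-thm}; it shows that our one departure from \cite{L21} is forced. The operator \eqref{printed-eq} sends $\delta_0$ to $\delta_0/(ih_l)$, so it does not tend to $iM_l$, contrary to what is used in \cite[Section 3.2]{L21}. One might suspect a misprint for the symmetric difference
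\begin{equation}\label{symmetric-eq}
\Gamma_{d+l}=\frac{i\sin(h_lM_l)}{h_l}.
\end{equation}
However, this operator suffers from fermion doubling, a familiar obstruction to norm resolvent convergence (see \cite{Nakamura}). The spectral propinquity detects both defects.

\begin{theorem}\label{negative-thm}
Suppose that $I=\{l>d:k_n(l)<\infty\text{ for }n\in\N\}$ is not empty. For $n\in\N$, define $\Dirac'_n$ as $\Dirac_n$, but with $\Gamma_{d+l}$ given by \eqref{printed-eq} for all $l\in I$, or by \eqref{symmetric-eq} for all $l\in I$. Then the triples $(\A_n,\J_n,\Dirac'_n)$ are metric, and
\[
\liminf_{n\to\infty}\spec\bigl((\A_n,\J_n,\Dirac'_n),(\A_\infty,\J_\infty,\Dirac_\infty)\bigr)>0.
\]
\end{theorem}

\begin{proof}
The triples are metric because $\Dirac'_n-\Dirac_n$ is bounded, symmetric, and commutes with $\A_n$. Let $B_n=\{\xi:\|\xi\|+\|\Dirac'_n\xi\|<1\}$, let $B_\infty=\{\xi:\DN_\infty(\xi)<1\}$, and let $\kappa=2+\pi d$. As $B_\infty$ is totally bounded, there is a largest number $\mathcal N$ of points of $B_\infty$ with mutual distances greater than $1/\kappa$. We claim that, for some $\rho>1/\kappa$ and all large $n$, the set $B_n$ contains $\mathcal N+1$ points with mutual distances at least $\rho$.

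Fix a unit vector $u\in\Cl$. If $m_j=0$ for all $j\notin I$, then Lemma \ref{form-lemma} gives
\[
\|\Dirac'_n(\delta_m\otimes u)\|\leq\sum_{l\in I}\|\Gamma_{d+l}\delta_m\|.
\]
For \eqref{printed-eq}, take $|m_l-k_n(l)/4|\leq\sqrt{k_n(l)}$ for each $l\in I$. Then
\[
\|\Gamma_{d+l}\delta_m\|\leq\tfrac12h_l\,(m_l-k_n(l)/4)^2\leq\pi.
\]
As $|I|\leq d$, the orthogonal vectors $\kappa^{-1}\delta_m\otimes u$ lie in $B_n$. Their number tends to infinity, so the claim holds with $\rho=\sqrt2/\kappa$.

For \eqref{symmetric-eq}, note that the finitely supported vectors form a core for $\Dirac_\infty$, and that $\Dirac'_n\xi\to\Dirac_\infty\xi$ for each of them. So we may take $\mathcal N$ finitely supported points of $B_\infty$ with mutual distances greater than $1/\kappa$, and they lie in $B_n$ for large $n$. Add the point $\frac12\delta_m\otimes u$, where $m=\lfloor k_n(l)/2\rfloor e_l$ for one $l\in I$. It lies in $B_n$ since $\|\Gamma_{d+l}\delta_m\|\leq\frac12$. For large $n$ it is orthogonal to the other points, hence at distance at least $\frac12>1/\kappa$ from them. This proves the claim.

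Now take a metrical tunnel of extent $\eps$ between the two triples. Lift the $\mathcal N+1$ points to vectors with $\TN<1$, and project the lifts to $B_\infty$. If $\omega$ is the difference of two lifts, then $\SL(\langle\omega,\omega\rangle)\leq8$. The two characters of $\mathfrak E$ given by the tunnel are at distance at most $\eps$, so $\bigl|\|\Pi_1\omega\|^2-\|\Pi_2\omega\|^2\bigr|\leq8\eps$. By the maximality of $\mathcal N$, we conclude that $8\eps\geq\rho^2-\kappa^{-2}>0$.
\end{proof}

\end{document}
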